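\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsfonts,amsthm}
\usepackage{cite}

\newtheorem{lem}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}

\begin{document}

\begin{center}
{\bf \Large On recognition of finite simple and symmetric groups by the order and character degrees}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\it Abstract: For a finite group $G$, let $cd(G)$ be the set of degrees of its irreducible complex characters, taken without multiplicities. We prove that $|G|=|L|$ and $cd(G)=cd(L)$ imply $G\simeq L$ whenever $L$ is a finite simple group or a symmetric group of degree other than $4$. This solves two problems of A.~V.~Vasil'ev.}

\section*{Introduction}

All groups below are finite. We write $Irr(G)$ for the set of irreducible complex characters of a group $G$, and put $cd(G)=\{\chi(1)\ |\ \chi\in Irr(G)\}$. In 2026 Vasil'ev asked the following.
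\medskip

\textbf{Vasil'ev's Problems (see \cite{Vas}, Problems 2.4 and 3.3)}. {\it Let $L$ be a simple group or a symmetric group, and let $G$ be a group with $|G|=|L|$ and $cd(G)=cd(L)$. Is $G\simeq L$?}
\medskip

A group $L$ for which the answer is positive will be called recognizable. The order cannot be omitted, since abelian direct factors do not change the degrees. The group $Sym_4$ is not recognizable: it shares the order $24$ and the degree set $\{1,2,3\}$ with $SL_2(3)$. Almost simple groups need not be recognizable either, as Bian and Yang \cite{BY} found arbitrarily large families of them with isomorphic complex group algebras.

For a prime $p$, let $n_p$ be the $p$-part of an integer $n$. Adapting Gorshkov's notation for class sizes \cite{Gor}, we write $|G||$ for the least common multiple of the elements of $cd(G)$. This number divides $|G|$.

A simple group is determined by its order and its set of element orders; this is Shi's conjecture, proved in \cite{VGM}. The same holds for the set of conjugacy class sizes, by the work on Thompson's conjecture \cite{Gor} and the paper of Gorshkov and Vasil'ev \cite{GV}, which also covers symmetric groups. For degrees counted with multiplicities, the corresponding theorems are due to Tong-Viet; see \cite{TV1,TV2} for symmetric and classical groups. Without multiplicities, recognizability of simple groups has been obtained from known cases of Huppert's conjecture \cite{Hup}, which says that $cd(G)=cd(L)$ implies $G\simeq L\times A$ with $A$ abelian. The conjecture has been verified for the alternating groups \cite{BTZ}, the sporadic groups, the exceptional groups of Lie type and the classical groups of dimension at most $4$; see \cite[Section 2]{Vas} and the references there. The other classical groups and the symmetric groups are left open in \cite{Vas}. We settle both cases.

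\begin{theorem}
Every finite simple group is recognizable. The group $Sym_n$ is recognizable if and only if $n\neq4$.
\end{theorem}

Combining this with \cite{VGM,GV}, we get the following statement.

\begin{cor}
A finite simple group is determined up to isomorphism by its order together with any one of three sets: its element orders, its conjugacy class sizes, its character degrees.
\end{cor}

The plan of the proof is as follows. We compare $|G||$ with $|G|$ to control solvable normal subgroups, use large primes, as in \cite{Gor}, to isolate one simple composition factor, and identify that factor from its $p$-part and its primitive prime divisors. The use of Steinberg characters, prime power degrees and minimal degrees is standard in the work on Huppert's conjecture and in \cite{TV1,TV2}. The invariants in Lemma \ref{Artin} go back to Artin; see \cite{KLST}. We rely on the classification of finite simple groups, and take data on individual groups from \cite{Atlas}.

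\section{Notation and preliminary results}

We write $L_m^+(q)=L_m(q)$ and $L_m^-(q)=U_m(q)$. The Tits group ${}^2F_4(2)'$ is counted as sporadic. The groups $Sp_4(2)'$, $G_2(2)'$, ${}^2G_2(3)'$ are regarded as groups of Lie type only in the forms $L_2(9)$, $U_3(3)$, $L_2(8)$.

A prime $r$ is a primitive prime divisor of $a^i-1$ if $a$ has order $i$ modulo $r$. Such a prime is denoted by $r_i(a)$. It is congruent to $1$ modulo $i$, and it divides the value $\Phi_j(a)$ of a cyclotomic polynomial only if $i$ divides $j$.

\begin{lem}[Zsigmondy]
If $a\geq2$, $i\geq3$ and $(a,i)\neq(2,6)$, then $r_i(a)$ exists.
\end{lem}

\begin{lem}[{\rm\cite[6.11, 6.17, 11.29, 12.2]{Is}}]\label{Cliff}
Let $N\unlhd G$ and $\theta\in Irr(N)$, and let $I$ be the inertia group of $\theta$.

(i) If $\chi\in Irr(G)$ lies over $\theta$, then $|G:I|\theta(1)$ divides $\chi(1)$, and $\chi(1)/\theta(1)$ divides $|G:N|$.

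(ii) If $\theta$ extends to $\widehat\theta\in Irr(I)$, then $(\widehat\theta\beta)^G$ is irreducible for every $\beta\in Irr(I/N)$.

(iii) If a prime $s$ divides every degree of $G$ other than $1$, then $G$ has a normal $s$-complement.
\end{lem}

Let $r$ be an odd prime and $s\neq r$ a prime of order $o$ modulo $r$. Put $\delta(r,s)=o$ if $o$ is odd, and $\delta(r,s)=o/2+1$ if $o$ is even.

\begin{lem}\label{Fit}
Let $s$ be a prime and $|G|_s/|G||_s=s^{\partial}$. Then $|O_s(G)|\leq s^{2\partial}$. If an element $x\in G$ of odd prime order $r\neq s$ does not centralize $O_s(G)$, then $\partial\geq\delta(r,s)$.
\end{lem}
\begin{proof}
Put $P=O_s(G)$. Take $\chi\in Irr(G)$ with $\chi(1)_s=|G||_s$, and $\theta\in Irr(P)$ under $\chi$. By Lemma \ref{Cliff}(i), $s^{\partial}\geq|P|/\theta(1)\geq|P|^{1/2}$.

Let $Q$ be minimal among the $x$-invariant subgroups of $P$ not centralized by $x$. By \cite[Theorem 5.3.7]{Gore}, $Q'$ is central in $Q$ and centralized by $x$, and $Q/Q'$ is a nontrivial irreducible $\langle x\rangle$-module. Thus $|Q/Q'|=s^o$, where $o$ is the order of $s$ modulo $r$. If $b$ is the largest degree of $Q$, then $\theta(1)\leq|P:Q|b$, so $s^\partial\geq|Q|/b$. If $Q$ is abelian, this gives $\partial\geq o\geq\delta(r,s)$. Otherwise commutation yields a nonzero invariant form on $Q/Q'$. Then the module is self-dual, $-1$ is a power of $s$ modulo $r$, and $o$ is even. As $b\leq s^{o/2}$ and $|Q|\geq s^{o+1}$, we get $\partial\geq o/2+1$.
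\end{proof}

\begin{lem}[{\rm\cite{BCLP}}]\label{Ext}
Every nonabelian simple group $T$ has a nonlinear irreducible character which extends to $Aut(T)$. For $T$ of Lie type, the Steinberg character is one. If $\theta$ is such a character and $T^k$ is a minimal normal subgroup of $G$, then $\theta\times\dots\times\theta$ extends to $G$.
\end{lem}

\begin{lem}\label{Ext0}
Let $M$ be a perfect normal subgroup of $H$. Every $H$-invariant character $\sigma\in Irr(M)$ of degree $|M|_p$ extends to $H$.
\end{lem}
\begin{proof}
By \cite[11.31]{Is} we may assume that $H/M$ is an $s$-group for a prime $s$. If $s\neq p$, apply \cite[8.16]{Is}. Let $s=p$. The $p$-block $\{\sigma\}$ is invariant and is covered by a unique block of $H$, whose defect group $D$ satisfies $H=DM$ \cite[9.6, 9.17]{Nav}. A character $\psi$ of height zero in this block has $\psi(1)_p=|H|_p/|D|\leq\sigma(1)$. Since $\psi(1)/\sigma(1)$ is a power of $p$, the character $\psi$ extends $\sigma$.
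\end{proof}

\begin{lem}[{\rm\cite{GO,Hum}}]\label{Def0}
Let $L$ be a simple group of Lie type in characteristic $p$. Then $|L||=|L|$, and the Steinberg character is the only irreducible character of $L$ whose degree is divisible by $|L|_p$.
\end{lem}

Let $\mathcal C$ consist of the groups $L_m^{\pm}(q)$ with $m\geq4$ and $(m,q)\neq(4,2)$, the groups $PSp_{2m}(q)$ and $\Omega_{2m+1}(q)$ with $m\geq3$, and the groups $P\Omega^{\pm}_{2m}(q)$ with $m\geq4$. We need two parts of the classification of characters of prime power degree.

\begin{lem}[{\rm\cite[Theorem 1.1]{MZ}, \cite{BBOO}}]\label{MZ}
(i) Let $L\in\mathcal C$ have characteristic $p$, and let $D\in cd(L)$ be a prime power other than $1$ and $|L|_p$. Then $D$ is odd and prime to $p$, and one of the following holds:
\begin{itemize}
\item $L=L_m^{\varepsilon}(q)$, $m\geq5$ is prime, $(m,q-\varepsilon)=1$, and $D=(q^m-\varepsilon)/(q-\varepsilon)$;
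\item $L=PSp_{2m}(q)$, $q$ is odd, and $D=(q^m\pm1)/2$;
\item $L=Sp_6(2)$ and $D\in\{7,27\}$.
\end{itemize}

(ii) Let $T$ be a nonabelian simple group, not of Lie type, with $1<|T|_p\in cd(T)$. Then either $|T|_p=p\geq7$ and $T$ is one of $Alt_{p+1}$, $M_{11}$, $M_{12}$, $M_{24}$, $Co_2$, $Co_3$, or $(T,p)$ is one of $(M_{11},2)$, $({}^2F_4(2)',2)$, $({}^2F_4(2)',3)$.
\end{lem}

The next two lemmas are read off from the order formulas.

\begin{lem}\label{Aut}
Let $T$ be a simple group of Lie type in characteristic $s$, and $Q=|T|_s$. Either $|Aut(T)|<Q^3$, or $T=L_2(Q)$ and $|Aut(T)|=gQ(Q^2-1)$, where $Q=s^g$.
\end{lem}

Let $X$ be a simple group of Lie type with parameter $q=p^f$. Substituting $p^f$ for $q$ in the order formula gives $|X|=d^{-1}p^{l}\prod_i\Phi_i(p)^{a_i}$, where $d$ is the order of the group of outer diagonal automorphisms. Every prime divisor of $d$ divides $|X|$. Let $e>e'$ be the two largest indices $i$ with $a_i>0$, and put $\alpha=2l/e$ and $\beta=e/(e-e')$. We write $l(X)$, $e(X)$, and so on.

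\begin{lem}\label{Artin}
We have $\alpha=1$ for $L_2(q)$, $U_3(q)$, ${}^2B_2(q)$ and ${}^2G_2(q)$. The pair $(\alpha,\beta)$ is $(2,2)$ for $G_2(q)$, ${}^3D_4(q)$ and ${}^2F_4(q)$, and it is $(6,4)$, $(7,9/2)$, $(8,5)$ for $E_6(q)$, $E_7(q)$, $E_8(q)$ respectively. The other groups are as follows, with $U_4(q)=P\Omega_6^-(q)$.
\[
\begin{array}{l|c|c|c}
X&e&\alpha&\beta\\ \hline
L_m(q),\ m\geq3& mf&m-1&m\\
U_m(q),\ m\geq5\text{ odd}&2mf&(m-1)/2&m/2\\
U_m(q),\ m\geq6\text{ even}&2(m-1)f&m/2&(m-1)/2\\
PSp_{2m}(q),\ \Omega_{2m+1}(q),\ m\geq2&2mf&m&m\\
P\Omega^+_{2m}(q),\ m\geq4&2(m-1)f&m&m-1\\
P\Omega^-_{2m}(q),\ m\geq3&2mf&m-1&m\\
F_4(q)&12f&4&3\\
{}^2E_6(q)&18f&4&3
\end{array}
\]
\end{lem}

\begin{lem}[{\rm\cite{Ras,BBOO}}]\label{Sym}
Let $n\geq5$, and let $1<d_1<d_2<\dots$ be the elements of $cd(Sym_n)$. Then $d_1=n-1$. If $n\geq9$, then $d_2=n(n-3)/2$ and $d_3=d_2+1$. If $n\geq15$, then $d_4=n(n-1)(n-5)/6$, $d_5=\binom{n-1}{3}$ and $d_6=n(n-2)(n-4)/3$. If $n\geq10$, then no $d_i$ with $i>1$ is a prime power.
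\end{lem}

Define $\partial_s(n)$ by $(n!)_s/|Sym_n||_s=s^{\partial_s(n)}$.

\begin{lem}\label{Hook}
(i) $\partial_s(n)=0$ for $s\geq5$.

(ii) $\partial_2(n)\leq\frac52\sqrt n$. Moreover, $\partial_2(n)$ is at most $2,3,4,6,9,11$ for $n$ at most $8,10,12,18,28,52$ respectively, and $\partial_2(10)=0$.

(iii) $\partial_3(n)\leq2\sqrt n-3$ for $n\geq7$. Moreover, $\partial_3(n)\leq2$ for $n\in\{5,6\}$ and for $13\leq n\leq18$, and $\partial_3(9)=0$.
\end{lem}
\begin{proof}
Part (i) is proved in \cite{GO}. Let $h(\lambda)$ be the exponent of $s$ in the product of the hook lengths of $\lambda$. By the hook formula, $\partial_s(n)$ is the least value of $h$ on partitions of $n$. Take any $s$-core of size $n-sw$ and any partitions $\lambda_1,\dots,\lambda_s$ of total size $w$. They are the core and the quotient of a partition $\lambda$ of $n$, and $h(\lambda)=w+\sum h(\lambda_i)$ \cite[Section 2.7]{JK}.

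(ii) The sizes of $2$-cores are the numbers $t_j=j(j+1)/2$. Write $n=t_j+2w$ with $w\geq0$ minimal. Let $\lambda_1$ be the largest $2$-core of size at most $w$. Then $h(\lambda_2)\leq|\lambda_2|\leq\sqrt{2w}$, so $\partial_2(n)\leq w+\sqrt{2w}$. This gives the first bound when $w\leq1$, so let $w\geq2$. One of $t_{j+1},t_{j+3}$ has the parity of $t_j$, whence $2w\leq3j+4$ and $n\geq(2w^2+13w)/9$. Since $2\sqrt{2w}\leq w/3+6$, we obtain
\[(w+\sqrt{2w})^2\leq\tfrac43w^2+8w\leq\tfrac{25}4n.\]
In the six listed ranges, $w$ is at most $2,3,4,5,8,11$. Every $w\leq11$ is a sum of two numbers $t_j$, except $5=3+2$ and $8=6+2$. So $\partial_2(n)\leq w$, or $\partial_2(n)\leq w+1$ in these two cases. Also $10=t_4$.

(iii) The partitions $(2j-1,\dots,3,1)$ and $(2j,\dots,4,2)$ are $3$-cores of sizes $j^2$ and $j(j+1)$. As $4w+1$ is a sum of three squares, every $w\geq0$ has the form $x^2+y^2+z(z+1)$. Hence $\partial_3(n)\leq w$ whenever there is a $3$-core of size $n-3w$. Choose such a core from the two families with $w$ minimal. Replacing $j$ by $j+3$ preserves the size modulo $3$, so $3w\leq6j+9$. If $w\geq3$, then $n\geq j^2+3w\geq(w+3)^2/4$. This proves the first bound, which is clear for $w\leq2$. For the other claims use the above cores of sizes $2,6,9,12,16$ and the $3$-cores $(5,3,1,1)$, $(6,4,2,1,1)$.
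\end{proof}

\section{Proof of the Theorem for simple groups}

Groups of prime order are recognizable. A nonabelian simple group outside $\mathcal C$ is alternating, sporadic, exceptional, or one of $L_2(q)$, $L_3^\pm(q)$, $PSp_4(q)$; note that $L_4(2)\simeq Alt_8$ and $U_4(2)\simeq PSp_4(3)$. These groups satisfy Huppert's conjecture and so are recognizable. For $\mathcal C$ we work under a weaker hypothesis than equality of the degree sets.

\begin{prop}\label{P1}
Let $L\in\mathcal C$ be defined over a field of order $q=p^f$. If $|G|=|G||=|L|$ and $cd(G)\subseteq cd(L)$, then either $G\simeq L$, or $q$ is odd and $\{G,L\}=\{PSp_{2m}(q),\Omega_{2m+1}(q)\}$.
\end{prop}

Put $l=l(L)$, $e=e(L)$ and $e'=e'(L)$. By Lemma \ref{Fit}, $F(G)=1$. By Lemmas \ref{Def0} and \ref{MZ}(i), there is $\chi\in Irr(G)$ of degree $p^l=|G|_p$, and
\[
\text{if $1<D\in cd(G)$ and $D$ is a divisor or a multiple of $p^l$, then $D=p^l$.}\tag{$*$}
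\]
Let $M=T^k$ be a minimal normal subgroup of $G$, where $T$ is nonabelian simple. Let $\sigma\in Irr(M)$ lie under $\chi$, and let $I$ be its inertia group. By Lemma \ref{Cliff}(i), $\sigma(1)=|M|_p$ and $|G:I|$ is a power of $p$.

\begin{lem}\label{Soc}
We have $1<|T|_p\in cd(T)$ and $C_G(M)=1$. Moreover, $|G:I|\,|M|_p=p^l$ and $I/M$ is abelian.
\end{lem}
\begin{proof}
Assume that $|M|_p=1$. Then $\sigma$ is trivial and $\chi\in Irr(G/M)$. By Lemmas \ref{Ext} and \ref{Cliff}(ii), a proper multiple of $p^l$ lies in $cd(G)$, contrary to $(*)$. So $p$ divides the order of every minimal normal subgroup of $G$. Each factor of $\sigma$ has degree $|T|_p$.

Put $C=C_G(M)$. By Lemma \ref{Ext0}, applied to $MC/C\unlhd I/C$, the character $\sigma$ has an extension $\widehat\sigma\in Irr(I)$ which is trivial on $C$. The character $\widehat\sigma^G$ is irreducible, and its degree $|G:I|\,|M|_p$ divides $p^l$. By $(*)$ this degree equals $p^l$. Since $C$ lies in the kernel of $\widehat\sigma^G$, it is a $p'$-group, and hence $C=1$. Finally, $\psi(1)p^l\in cd(G)$ for all $\psi\in Irr(I/M)$ by Lemma \ref{Cliff}(ii). So $(*)$ shows that $I/M$ is abelian.
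\end{proof}

\begin{lem}\label{Char}
The group $T$ is of Lie type in characteristic $p$.
\end{lem}
\begin{proof}
Assume the contrary. We have $G\leq Aut(T)\wr Sym_k$. By Lemma \ref{Soc}, the image of $G$ in $Sym_k$ is a product of an abelian group and a $p$-group. Their orders are at most $3^{k/3}$ and $p^{k/(p-1)}\leq2^k$. Therefore $|G|<(3|Aut(T)|)^k$.

Suppose that $T$ is of Lie type in characteristic $s\neq p$. By Lemma \ref{Ext}, $D=|T|_s^k$ lies in $cd(L)$. So $D$ is as in Lemma \ref{MZ}(i), and $s$ is odd. Lemma \ref{Aut} gives $3|Aut(T)|<|T|_s^4$, whence $|L|<D^4$. But in the three cases of Lemma \ref{MZ}(i) we have, respectively,
\[|L|>q^{m^2-1}/2>(2q^{m-1})^4>D^4,\qquad |L|>q^{4m}>D^4,\qquad |L|>27^4.\]

Thus $(T,p)$ is as in Lemma \ref{MZ}(ii). Suppose that it is $({}^2F_4(2)',2)$. A character of $T$ of degree $27$ extends to $Aut(T)$, so $27^k\in cd(L)$. In the first case of Lemma \ref{MZ}(i), $D$ is divisible by $r_m(q)$ or $r_{2m}(q)$ and is not a power of $3$. As $q$ is even, $L=Sp_6(2)$. But $13$ divides $|T|$ and not $|L|$.

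In the remaining cases $p$ does not divide $|Out(T)|$. So $y=|G/M|_p\leq p^{k/(p-1)}$. The order formulas give $|L|<|L|_p^{5/2}$. Hence $|T|^ky<(|T|_p^ky)^{5/2}$, and
\[|T|<|T|_p^{5/2}\,p^{3/(2p-2)}.\]
This fails for $(M_{11},2)$ and $({}^2F_4(2)',3)$. It also fails for the other groups of the list, where $|T|_p=p\geq7$ and $|T|>p^3$.
\end{proof}

By Lemma \ref{Def0}, $\sigma$ is a product of Steinberg characters, so $I=G$. Thus $k\,l(T)=l$ and $G/M$ is abelian. Let $p^g$ be the parameter of $T$, and let $d$ be the order of its group of outer diagonal automorphisms.

\begin{lem}
$k=1$.
\end{lem}
\begin{proof}
The abelian group $G/M$ is transitive on the factors of $M$. So an element of $G$ which normalizes one factor normalizes all of them, and if it acts on one as an inner automorphism, then it lies in $M$. Hence $|G/M|$ divides $k|Out(T)|$, which divides $6kdg$. Both $k$ and $g$ divide $l$. If $d>4$, then $T=L^{\pm}_j(p^g)$, where $d$ divides $j$ and $l(T)=gj(j-1)/2$. So every prime divisor of $6kdg$ greater than $3$ divides $l$.

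If $(p,e)\neq(2,6)$, let $r=r_e(p)$. Then $r>e\geq4$, while the prime divisors of $l$ are at most $\max(f,m)\leq e$. Exactly one factor $q^j\pm1$ in the order formula of $L$ is divisible by $r$. If $(p,e)=(2,6)$, then $L$ is $L_6(2)$, $Sp_6(2)$ or $\Omega_8^+(2)$, and we let $r$ be $31$, $7$ or $7$ respectively. In all cases $r\geq5$, $r$ does not divide $l$, and $|L|_r=(p^i-1)_r$, where $i$ is the order of $p$ modulo $r$.

It follows that $r$ divides neither $|G/M|$ nor $d$. So $|T|_r^k=(p^i-1)_r$. On the other hand, $r$ divides a factor in the order formula of $T$, and the $r$-part of that factor is at least $(p^i-1)_r$. Therefore $k=1$.
\end{proof}

Now $l(T)=l$, and $|L|/|T|$ is an integer dividing $|Out(T)|$. Also $e(T)\leq e$ unless $(p,e(T))=(2,6)$, since otherwise $r_{e(T)}(p)$ would divide $|T|$ but not $|L|$.

\begin{lem}\label{Small}
If $p=2$ and $e\leq10$, then $T\simeq L$.
\end{lem}
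\begin{proof}
Here $e(T)\leq10$ and $l\geq9$. Among the groups in characteristic $2$ satisfying these two inequalities, the value of $l$ is shared only within the sets
\begin{gather*}
\{L_3(8),Sp_6(2)\},\quad\{L_5(2),U_5(2)\},\quad\{L_6(2),U_6(2)\},\\
\{L_4(4),\Omega_8^+(2),\Omega_8^-(2)\},\quad\{L_5(4),\Omega_{10}^+(2),\Omega_{10}^-(2)\}.
\end{gather*}
Inside these sets the only divisibility relations are $|L_4(4)|=5|\Omega_8^-(2)|$ and $|L_5(4)|=11|\Omega_{10}^+(2)|$. In both cases $|Out(T)|=2$, which is too small.
\end{proof}

\begin{lem}\label{Ident}
Either $T\simeq L$, or $\{T,L\}=\{PSp_{2m}(q),\Omega_{2m+1}(q)\}$.
\end{lem}
\begin{proof}
By Lemma \ref{Small} we may assume that $p$ is odd or $e>10$. Since $\beta(L)\geq5/2$, we have $e'\geq3e/5$. So $r=r_i(p)$ exists whenever $e'\leq i\leq e$. As $e(T)\leq e<2i$, the prime $r$ divides $|T|$, or $|L|$, precisely when $\Phi_i$ occurs in the corresponding order formula. A prime dividing $|L|$ but not $|T|$ divides $g$, and $g\leq e(T)/2<r$. Hence $\Phi_i$ occurs in both formulas or in neither. Thus $e(T)=e$ and $e'(T)=e'$, and the groups $T$ and $L$ have the same $\alpha$ and $\beta$. By Lemma \ref{Artin} it remains to exclude three possibilities.

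Assume that $\{T,L\}=\{L_m(u^2),P\Omega^-_{2m}(u)\}$, where $m\geq3$ and $u=p^c$. We have
\[\frac{|L_m(u^2)|}{|P\Omega^-_{2m}(u)|}=\frac{(u^m-1)\,(4,u^m+1)}{(u^2-1)\,(m,u^2-1)}.\]
Let $r=r_{mc}(p)$, or $r=7$ if $u^m=64$. Then $r$ divides the numerator and not the denominator. So $T=P\Omega^-_{2m}(u)$, and $r$ divides $|Out(T)|=2c\,(4,u^m+1)$. But $r$ is odd and $r>c$.

Assume that $T=F_4(u)$ and $L=P\Omega_8^+(u^2)$. For $r=r_3(u)$ we have $|T|_r=(u^3-1)_r^2$ and $|L|_r=(u^3-1)_r$, so $|T|$ does not divide $|L|$.

Assume that $T={}^2E_6(u)$ and $L=P\Omega_8^+(u^3)$. Then $r_{10}(u)$ divides $|T|$ but not $|L|$.
\end{proof}

In both cases of Lemma \ref{Ident}, $|T|=|L|$ and so $G=T$. This proves Proposition \ref{P1}.

\begin{lem}
Every group $L\in\mathcal C$ is recognizable.
\end{lem}
\begin{proof}
Let $|G|=|L|$ and $cd(G)=cd(L)$. By Lemma \ref{Def0}, Proposition \ref{P1} applies. For odd $q$ and $m\geq3$, the group $PSp_{2m}(q)$ has a nonlinear irreducible character of degree at most $(q^m+1)/2$, whereas $\Omega_{2m+1}(q)$ has none \cite{TZ}. Hence $G\simeq L$.
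\end{proof}

\section{Proof of the Theorem for symmetric groups}

The cases $n\leq3$ are clear, and $n=4$ was treated in the Introduction.

\begin{prop}\label{P2}
Let $n\geq5$. If $|G|=n!$ and $cd(G)=cd(Sym_n)$, then $G\simeq Sym_n$.
\end{prop}

By Lemmas \ref{Fit} and \ref{Hook}(i), $F(G)=O_2(G)\times O_3(G)$. Let $\Pi$ be the set of primes $r\geq5$ with $n/2<r\leq n$. Then $|G|_r=r$ for $r\in\Pi$.

\begin{lem}\label{Act}
If $r\in\Pi$ divides the order of no nonabelian chief factor of $G$, then no element $x$ of order $r$ centralizes $F(G)$.
\end{lem}
\begin{proof}
Assume that $x$ centralizes $F(G)$. The generalized Fitting subgroup $F(G)E(G)$ is an $r'$-group containing its centralizer. So $x$ acts nontrivially on $E(G)/Z(E(G))$. If $x$ moves a simple factor, then $4^r$ divides $n!$, which is impossible as $2r>n$. Hence $x$ induces an automorphism of order $r$ of a simple $r'$-group $T$. Then $T$ is of Lie type with parameter $s^{rj}$, for a prime $s$. The prime $r_r(s)$ divides $|T|$ and is at least $2r+1>n$; a contradiction.
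\end{proof}

For $n\leq693$, $n\neq9$, we choose $r\in\Pi$ as follows. The last two rows contain upper bounds given by Lemma \ref{Hook}.
\[
\begin{array}{c|ccccccc}
n&5,6&7,8,10&11,12&13\text{--}18&19\text{--}28&29\text{--}52&53\text{--}82\\ \hline
r&5&7&11&13&19&29&53\\
\delta(r,2)&3&3&6&7&10&15&27\\
\delta(r,3)&3&4&5&3&10&15&27\\
\partial_2(n)\leq&2&2&4&6&9&11&22\\
\partial_3(n)\leq&2&3&3&2&7&11&15
\end{array}
\]
For $83\leq n\leq693$, let $r$ be the largest of $83,107,179,347$ not exceeding $n$. Here $(r-1)/2$ is prime, so $\delta(r,s)\geq(r-1)/2>\frac52\sqrt n$ for $s=2,3$.

\begin{lem}\label{Factor}
There is $r\in\Pi$ dividing the order of a nonabelian chief factor of $G$. For $n\leq693$, $n\neq9$, the prime chosen above has this property.
\end{lem}
\begin{proof}
For the chosen prime, $\partial_s(n)<\delta(r,s)$ for $s=2,3$. So Lemmas \ref{Fit} and \ref{Act} give the second claim.

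Let $n=9$ or $n\geq694$, and assume that the first claim fails. Then $G$ is $\Pi$-solvable and has a Hall $\Pi$-subgroup $H$. It is cyclic, because its order is squarefree and $r$ does not divide $r'-1$ for $r,r'\in\Pi$. By Lemma \ref{Act}, $H$ acts faithfully and coprimely on $V=F(G)/\Phi(F(G))$.

If $n=9$, then $|V|$ divides $2^6$ by Lemmas \ref{Fit} and \ref{Hook}. But $GL_6(2)$ has no element of order $35$.

Let $n\geq694$. The cyclic group $H$ has a regular orbit on $V$, so
\[\ln|H|<\ln|V|\leq\partial_2(n)\ln4+\partial_3(n)\ln9<8\sqrt n.\]
By \cite{RS}, the Chebyshev function satisfies $x(1-1/\ln x)<\vartheta(x)<1.02x$ for $x\geq41$. Hence $\ln|H|=\vartheta(n)-\vartheta(n/2)>n/3>8\sqrt n$; a contradiction.
\end{proof}

Fix $r$ as in Lemma \ref{Factor}. Since $|G|_r=r$, the corresponding chief factor $T$ is simple. The group $A=G/C_G(T)$ is almost simple with socle $T$, its order divides $n!$, and $cd(A)\subseteq cd(Sym_n)$.

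\begin{lem}\label{Ten}
If $n\leq10$, then $T$ is an alternating group.
\end{lem}
\begin{proof}
The other nonabelian simple groups of order dividing $10!$ are $L_2(7)$, $L_2(8)$, $U_3(3)$, $U_4(2)$, $L_3(4)$ and $J_2$. For the first three, $n\geq7$ and $A$ has two degrees in $\{6,7,8\}$, while $Sym_n$ has at most one. For $U_4(2)$, we have $n\geq9$ and $6\in cd(A)$, although $6<n-1$. For $L_3(4)$, the degree $64$ forces $n=8$. Then $|A:T|\leq2$, and $A$ has the degree $63$ or $126$, which $Sym_8$ does not have. For $J_2$, we have $n=10$ and $63\in cd(A)\setminus cd(Sym_{10})$.
\end{proof}

\begin{lem}\label{NoLie}
If $n\geq11$, then $T$ is not of Lie type.
\end{lem}
\begin{proof}
Assume that $T$ is of Lie type in characteristic $s$, and put $Q=|T|_s$. By Lemmas \ref{Ext} and \ref{Sym}, $Q=n-1\geq10$. By Lemma \ref{Cliff}(iii), $A$ has a degree $D>1$ prime to $s$. So $D\geq d_2=(Q+1)(Q-2)/2$, and $|Aut(T)|>D^2>Q^3$. By Lemma \ref{Aut}, $T=L_2(Q)$. But then $D\leq|Out(T)|(Q+1)$, while $|Out(T)|<(Q-2)/2$; a contradiction.
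\end{proof}

\begin{lem}\label{NoSpor}
If $n\geq11$, then $T$ is not sporadic.
\end{lem}
\begin{proof}
Assume the contrary. No sporadic group has order divisible by $53$ or by a prime greater than $71$. So $n\leq52$ and $r\in\{11,13,19,29\}$. Since $r$ divides $|T|$ and $|T|$ divides $n!$, only the following cases can occur.
\[
\begin{array}{l|c|l}
T&n&\text{degrees in }cd(A)\\ \hline
M_{11},\ M_{12}&11,12&16\text{ or }32\\
M_{22}&11,12&21\\
{}^2F_4(2)'&13\text{--}18&27\\
Suz&18&143\\
J_1&19\text{--}28&56\\
HN&25\text{--}28&133\text{ or }266\\
J_4&43\text{--}52&1333\\ \hline
J_3&19\text{--}28&324,\text{ and one of }85,170\\
Ru&29\text{--}52&378\text{ and }406\\
Fi_{24}'&36\text{--}52&8671
\end{array}
\]
We use Lemma \ref{Sym}. In the first seven rows, the listed degree lies strictly between $d_1$ and $d_2$, or strictly between $d_3$ and $d_4$. For $J_3$ and $Ru$, two nonconsecutive degrees lie strictly between $d_1$ and $d_4$. For $Fi_{24}'$, we have $d_3<8671<d_6$; moreover, $d_5\leq8436$ if $n\leq39$, and $d_4\geq9100$ if $n\geq40$. Each case gives a contradiction.
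\end{proof}

\begin{lem}
$G\simeq Sym_n$.
\end{lem}
\begin{proof}
By Lemmas \ref{Ten}--\ref{NoSpor}, $T\simeq Alt_m$ with $m\leq n$. If $m\neq6$, then $m-1\in cd(A)$, so $m=n$ by Lemma \ref{Sym}. If $m=6$, then $r=5$ and $n\in\{6,9\}$. As $9\in cd(A)\setminus cd(Sym_9)$, again $m=n$.

So $G$ is $Alt_n\times C_2$, or the double cover $2.Alt_n$, or an almost simple group. In the first case $cd(Sym_n)=cd(Alt_n)$, contrary to Huppert's conjecture for $Alt_n$, which is proved in \cite{BTZ}.

The group $2.Alt_n$ has a basic spin character of degree $2^{\lfloor(n-2)/2\rfloor}$. This is not a degree of $Sym_n$ for $n\leq8$ by inspection, nor for $n\geq10$ by Lemma \ref{Sym}. For $n=9$, we have $21\in cd(Alt_9)\setminus cd(Sym_9)$.

Thus $G$ is almost simple. Either $G\simeq Sym_n$, or $n=6$ and $G$ is $PGL_2(9)$ or $M_{10}$. The last two groups have no irreducible character of degree $5$, whereas $Sym_6$ has.
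\end{proof}

This proves Proposition \ref{P2} and the Theorem.

\end{document}
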